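# Fair Correlation Clustering by Random Representatives

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the reduction, due to Ahmadian, Epasto, Kumar, and Mahdian, from fair correlation clustering to fairlet decomposition with median cost. The algorithm clusters the graph without regard to fairness and then moves each fairlet into the cluster of one of its members, chosen uniformly at random. The analysis averages a three-term triangle inequality. It covers every composable constraint and improves each approximation ratio of the original paper. In particular, the ratios $256$ and $16.48C^2$ both become $14.06$.

## 1 Introduction

A clustering can serve its objective well and still concentrate a protected group in a few clusters. Chierichetti et al. [9] proposed to prevent this by coloring each point with its group and constraining the mix of colors in every cluster. Their method splits the input into small fair sets, called *fairlets*, which are never separated afterwards.

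Correlation clustering [5] asks for a partition that contradicts few of the given "similar" and "dissimilar" labels on pairs of points. Ahmadian, Epasto, Kumar, and Mahdian [2] carried fairlets over to this problem. Their main result (Theorems 3.4 and 4.3 there) starts from a fairlet decomposition that is $\gamma$-approximate for a median cost and has fairlets of size at most $f$. It produces a fair clustering with approximation ratio
$$\beta(1+4f\gamma)+4f\gamma,$$
where $\beta$ is the ratio achieved on an auxiliary weighted instance. The proof introduces a second cost function for fairlets and compares it with the median cost by a case analysis. It then transfers solutions to and from the weighted instance, and discards the weights to bound $\beta$.

We show that all of these steps can be skipped. It suffices to take a $\rho$-approximate unconstrained clustering of the input graph and let each fairlet follow a random member. This gives the ratio
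$$\rho+(f+3)\gamma .$$
For $\rho\le3$ this is at most $7f\gamma$, while the earlier ratio exceeds $8f\gamma$ even if $\beta=1$. The table lists the consequences when each of $C$ colors may fill at most an $\alpha$ fraction of a cluster.

| Constraint | Ratio in [2] | Ratio here |
|---|---|---|
| $\alpha=1/2$ | $256$ | $14.06$ |
| $\alpha=1/C$ | $16.48C^2$ | $14.06$ |
| $\alpha=1/t$, given $\gamma$-approximate fairlets | $O(t\gamma)$ | $6\gamma+5.06$ |

**Related work.** Two lines of work are closest to ours.

*Fair correlation clustering.* Random representatives already appear in the proof of Lemma 3.1 of [2], where they show that the weighted instance has a cheap solution. We use them as the algorithm and charge their errors directly to the median cost.

Ahmadi et al. [1] cluster one color class and attach the other vertices to it by matchings. They obtain the ratio $3\rho+4$ for two equally frequent colors and $O(C^2)$ for $C$ such colors. Their case analysis compares the same three edges as our triangle inequality. However, their representatives are fixed, so one error between representatives can be charged quadratically many times. With uniform representatives it is charged once in expectation.

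Chakraborty et al. [7] also repair an unconstrained clustering. They balance the colors in logarithmically many rounds and obtain $O(C^{1.6}\log^{2.81}C)$ for $\alpha=1/C$. Ahmadian and Negahbani [3] treat more general upper bounds by LP rounding, but allow fairness to be violated. Friggstad and Mousavi [10] are credited with the ratio $6.18$ for two equally frequent colors; we know that paper only at second hand.

*Fairlet decomposition.* We claim no new ideas for finding fairlets, and include proofs to keep the paper self-contained. The metric, the round-robin splitting, and the cutting of cycles are from [2]. Taking the best color class as the set of centers is due to Böhm et al. [6].

## 2 Problem Statement

**Correlation clustering.** The input is a complete graph on a vertex set $V$, with every edge labeled positive or negative. Let $A$ be the symmetric $0/1$ matrix with $A_{uv}=1$ exactly when $u=v$ or $uv$ is positive, and let $A_v$ be its row at $v$. For a vector or matrix, $\|\cdot\|$ denotes the sum of the absolute values of the entries.

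A *clustering* $\mathcal D$ is a partition of $V$. Its matrix $D$ has $D_{uv}=1$ if $u$ and $v$ share a cluster, and $D_{uv}=0$ otherwise. An edge $uv$ is a *disagreement* if $A_{uv}\ne D_{uv}$. The objective is to minimize the number of disagreements,
$$\operatorname{cost}(\mathcal D)=\tfrac12\|A-D\|. \tag{1}$$

We use two outside results. First, this problem has a polynomial-time $\rho$-approximation with $\rho=2.06$ [8]. (The elementary Pivot algorithm [4], with $\rho=3$ in expectation, would also beat the ratios of [2].) Second, a minimum-cost bipartite perfect matching can be found in polynomial time [11].

**Fairness constraints.** Each vertex $v$ has a color $c(v)\in\{1,\dots,C\}$. A set is *$\alpha$-fair* if no color makes up more than an $\alpha$ fraction of it. In fair correlation clustering, every cluster must be $\alpha$-fair.

## 3 Overview of Results

We state the reduction in the full generality of [2]. Section 4 applies it to fairness.

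**Constrained correlation clustering.** Let $\mathcal F$ be a family of subsets of $V$ that is *composable*, meaning that the union of two disjoint members is a member. The $\alpha$-fair sets are an example. A clustering is *feasible* if all its clusters belong to $\mathcal F$. We assume that a feasible clustering exists, and fix a cheapest one $\mathcal D^*$, with matrix $D^*$ and cost $\mathrm{OPT}$.

**Fairlet decomposition and its cost.** A *fairlet decomposition* $\mathcal P$ is any partition of $V$ into members of $\mathcal F$, called fairlets. Its *median cost* is
$$\operatorname{mcost}(\mathcal P)=\sum_{P\in\mathcal P}\ \min_{\mu\in[0,1]^V}\ \sum_{v\in P}\|A_v-\mu\| .$$
Let $\mathcal P^*$ minimize this cost. We call $\mathcal P$ *$\gamma$-approximate* if $\operatorname{mcost}(\mathcal P)\le\gamma\operatorname{mcost}(\mathcal P^*)$.

Write $d(u,v)=\|A_u-A_v\|$. Given $\mathcal P$, fix a minimizing center $\mu_P$ for each fairlet $P$, and put $m(v)=\|A_v-\mu_P\|$ for $v\in P$. Then
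$$\sum_v m(v)=\operatorname{mcost}(\mathcal P),\qquad d(u,v)\le m(u)+m(v)\ \text{ if $u,v$ share a fairlet.} \tag{2}$$

> **Algorithm 1.** The input is the graph and a fairlet decomposition $\mathcal P$.
>
> 1. Compute a $\rho$-approximate unconstrained clustering $\mathcal D$ of the graph.
> 2. Choose a representative of each fairlet, uniformly and independently. Let $v'$ denote the representative of the fairlet containing $v$.
> 3. Output the clustering in which $u$ and $v$ are together exactly when $u'$ and $v'$ are together in $\mathcal D$.

The analysis has three parts: edges between fairlets, edges inside fairlets, and a lower bound on $\mathrm{OPT}$. The lemmas are proved in Appendix A.

**Lemma 3.1.** *The expected number of disagreements of the output on edges between different fairlets is at most $\operatorname{cost}(\mathcal D)+2\operatorname{mcost}(\mathcal P)$.*

**Lemma 3.2.** *If all fairlets have size at most $f$, then at most $\frac{f-1}{2}\operatorname{mcost}(\mathcal P)$ negative edges lie inside fairlets.*

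**Lemma 3.3.** $\operatorname{mcost}(\mathcal P^*)\le2\,\mathrm{OPT}$.

Together they give the main theorem.

**Theorem 3.4.** *Let $\mathcal F$ be composable, and let $\mathcal P$ be a $\gamma$-approximate fairlet decomposition with fairlets of size at most $f$. Algorithm 1 returns a feasible clustering of expected cost at most $(\rho+(f+3)\gamma)\,\mathrm{OPT}$. Representatives meeting this bound can also be chosen deterministically in polynomial time.*

*Proof.* Every output cluster is a disjoint union of fairlets, so the output is feasible. Its disagreements inside fairlets are the negative edges there. The unconstrained optimum is at most $\mathrm{OPT}$, so the three lemmas bound the expected cost by
$$\operatorname{cost}(\mathcal D)+\frac{f+3}{2}\operatorname{mcost}(\mathcal P)\le\bigl(\rho+(f+3)\gamma\bigr)\mathrm{OPT}.$$
The contribution of each edge depends on at most two representatives. We can therefore compute conditional expectations in polynomial time, and fix the representatives one at a time without increasing the expected cost. ∎

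Theorem 3.4 is enough to recover all three ratios of [2] in the table. The following optional refinement, also proved in Appendix A, removes the dependence on $C$ and $t$.

**Theorem 3.5.** *If every nonempty member of $\mathcal F$ has size at least $s$, then Theorem 3.4 also holds with the ratio $\rho+1+4\gamma+(\gamma+1)(f-1)/s$.*

## 4 Fairlet Decomposition

We now supply small fairlets when $\alpha=1/t$ for a positive integer $t$. Call a set *rainbow* if its vertices have distinct colors. A rainbow set of size at least $t$ is fair.

**Lemma 4.1.** *For $\alpha=1/t$, any fairlet decomposition can be refined in polynomial time into rainbow fairlets of sizes between $t$ and $2t-1$, without increasing its median cost.*

*Proof.* Given a fairlet $P$, let $k=\lfloor|P|/t\rfloor$. Every color occurs at most $k$ times in $P$, and in particular $k\ge1$. Sort $P$ by color and deal its vertices cyclically into $k$ parts. Each part is rainbow. The sizes are as claimed because $kt\le|P|\le kt+t-1\le k(2t-1)$. All parts may keep the center of $P$, so the cost does not increase. ∎

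From now on we take $\mathcal P^*$ to have this form, and write $m^*$ for its function $m$ in (2).

### 4.1 $\alpha=1/2$

**Lemma 4.2.** *For $\alpha=1/2$, a $2$-approximate decomposition with fairlets of size at most $3$ can be found in polynomial time.*

*Proof.* By bipartite matching, find a permutation $\pi$ of $V$ that minimizes $\sum_v d(v,\pi(v))$ subject to $c(\pi(v))\ne c(v)$ for all $v$. Cyclically permuting each fairlet of $\mathcal P^*$ is one candidate, so by (2) the minimum is at most $2\operatorname{mcost}(\mathcal P^*)$.

Cut each even cycle of $\pi$ into consecutive pairs. On an odd cycle, $\pi^2$ runs through all the vertices, and they do not all have the same color. Hence some $v$ on it has $c(v)\ne c(\pi^2(v))$. Cut out the rainbow triple $v,\pi(v),\pi^2(v)$, and cut the rest into consecutive pairs. Centering each piece at the row of its second vertex gives total cost at most $\sum_v d(v,\pi(v))$. ∎

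Theorem 3.4 with $f=3$ and $\gamma=2$ gives the ratio $\rho+12$.

**Theorem 4.3.** *Fair correlation clustering with $\alpha=1/2$ can be approximated within $14.06$ in polynomial time.*

### 4.2 $\alpha=1/C$ for $C$ colors

Here each fairlet of $\mathcal P^*$ has exactly one vertex from each color class $V_1,\dots,V_C$.

**Lemma 4.4.** *For $\alpha=1/C$, a $2$-approximate decomposition with fairlets of size $C$ can be found in polynomial time.*

*Proof.* Let $w(a,b)$ be the minimum $d$-cost of a perfect matching between $V_a$ and $V_b$, with $w(a,a)=0$. Choose $a$ minimizing $\sum_b w(a,b)$, and group each vertex of $V_a$ with its $C-1$ partners. With centers at the rows of $V_a$, this decomposition costs $\sum_b w(a,b)$.

Put $M_b=\sum_{v\in V_b}m^*(v)$. Matching inside the fairlets of $\mathcal P^*$ shows, by (2), that $w(a,b)\le M_a+M_b$ for all $a,b$. Therefore
$$\min_a\sum_b w(a,b)\le C\min_a M_a+\sum_b M_b\le2\operatorname{mcost}(\mathcal P^*). \qquad ∎$$

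Theorem 3.4 gives the ratio $2C+8.06$, which is already below $16.48C^2$. Theorem 3.5 with $f=s=C$ and $\gamma=2$ gives a ratio below $\rho+12$.

**Theorem 4.5.** *Fair correlation clustering with $\alpha=1/C$ can be approximated within $14.06$ in polynomial time, for any number $C$ of colors.*

### 4.3 $\alpha=1/t$

As in [2], this case assumes an algorithm for fairlet decomposition, with no restriction on the sizes of its fairlets.

**Theorem 4.6.** *Let $\alpha=1/t$. Any $\gamma$-approximate fairlet decomposition can be turned in polynomial time into a fair clustering of cost at most $(6\gamma+5.06)\,\mathrm{OPT}$.*

*Proof.* Refine the decomposition by Lemma 4.1 and apply Theorem 3.5 with $f=2t-1$ and $s=t$. Since $(f-1)/s<2$, the ratio is at most $\rho+3+6\gamma$. ∎

Using Theorem 3.4 instead gives $\rho+(2t+2)\gamma$, which recovers the $O(t\gamma)$ bound of [2].

## 5 Conclusions

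The fairlet reduction for correlation clustering needs only one unconstrained clustering of the original graph and one random choice per fairlet. Its loss is constant whenever the fairlets are within constant factors of the minimum median cost and of the minimum feasible size. For general $\alpha=1/t$, a constant-factor approximation for the median cost would therefore give one for fair correlation clustering, independently of $t$.

## A Deferred Proofs of Section 3

**Proof of Lemma 3.1.** The representative of a fairlet $P$ is uniform, so every function $g$ on $P$ satisfies
$$\mathbf E\sum_{u\in P}g(u')=\sum_{u\in P}g(u). \tag{3}$$
By independence, this remains true after conditioning on the representatives of the other fairlets.

Let $X$ be the set of ordered pairs $(u,v)$ lying in different fairlets. The output pays for the edge $uv$ the amount
$$|A_{uv}-D_{u'v'}|\le|A_{uv}-A_{u'v}|+|A_{u'v}-A_{u'v'}|+|A_{u'v'}-D_{u'v'}| .$$
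We sum each term over $X$ and take expectations. For the first term, (2) and (3) give
$$\mathbf E\sum_X|A_{uv}-A_{u'v}|\le\mathbf E\sum_u d(u,u')\le\mathbf E\sum_u\bigl(m(u)+m(u')\bigr)=2\operatorname{mcost}(\mathcal P). \tag{4}$$
In the second term, (3) replaces $u'$ by $u$. Since $A$ and $X$ are symmetric, the result is the first term again:
$$\mathbf E\sum_X|A_{u'v}-A_{u'v'}|=\mathbf E\sum_X|A_{uv}-A_{uv'}|\le2\operatorname{mcost}(\mathcal P). \tag{5}$$
In the third term, (3) removes both primes and leaves $\sum_X|A_{uv}-D_{uv}|\le2\operatorname{cost}(\mathcal D)$. Add the three bounds and divide by two, since $X$ counts each edge twice. ∎

**Proof of Lemma 3.2.** If $uv$ is a negative edge inside a fairlet, then $A_u$ and $A_v$ differ in coordinates $u$ and $v$, so $2\le d(u,v)\le m(u)+m(v)$. Sum this over all such edges; each vertex lies on at most $f-1$ of them. ∎

**Proof of Lemma 3.3.** The clustering $\mathcal D^*$ is itself a fairlet decomposition. Centering each cluster at its indicator vector costs $\|A-D^*\|=2\,\mathrm{OPT}$, by (1). ∎

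**Proof of Theorem 3.5.** Only the count of negative edges inside fairlets changes. At most $\mathrm{OPT}$ of these edges lie inside clusters of $\mathcal D^*$. For any other such edge $uv$, the rows $D^*_u$ and $D^*_v$ have disjoint supports of size at least $s$. With $e(v)=\|A_v-D^*_v\|$, this gives
$$2s\le\|D^*_u-D^*_v\|\le e(u)+m(u)+m(v)+e(v).$$
Each vertex lies on at most $f-1$ of these edges, and $\sum_v(e(v)+m(v))\le2(1+\gamma)\mathrm{OPT}$ by (1) and Lemma 3.3. Their number is thus at most $(\gamma+1)(f-1)\mathrm{OPT}/s$. By Lemmas 3.1 and 3.3, the edges between fairlets add at most $(\rho+4\gamma)\mathrm{OPT}$ in expectation. ∎

## B The Intermediate Theorems of Ahmadian et al.

Theorems 3.4 and 4.3 of [2] are phrased in terms of the two auxiliary objects that our proof avoids. For completeness we recover both statements. Nothing above depends on this appendix.

Given $\mathcal P$, a *block matrix* is a symmetric $0/1$ matrix that is constant on $P\times Q$ for all fairlets $P,Q$ and equals $1$ on each $P\times P$. Let $H$ be a block matrix closest to $A$, so that $H$ takes a majority value of $A$ on each off-diagonal block. The auxiliary cost of [2] is $\operatorname{fcost}(\mathcal P)=\frac12\|A-H\|$. The weighted instance $G^{\mathcal P}$ has the fairlets as vertices. Its edge $PQ$ has the sign given by $H$, and its weight is the number of edges of that sign between $P$ and $Q$.

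**Theorem B.1.**

(a) *A $\gamma$-approximate decomposition with fairlets of size at most $f$ minimizes $\operatorname{fcost}$ within a factor $(f+3)\gamma\le4f\gamma$.*

(b) *Suppose $\mathcal P$ minimizes $\operatorname{fcost}$ within a factor $\eta$. Then Algorithm 1 has ratio $\rho+2\eta$, and expanding a $\beta$-approximate clustering of $G^{\mathcal P}$ to $V$ has ratio $\beta(1+\eta)+\eta$.*

*Proof.* (a) The rows of $H$ can serve as centers, so $\operatorname{mcost}\le2\operatorname{fcost}$ for every decomposition. Conversely, $(A_{u'v'})_{u,v}$ is a block matrix, so (4), (5), and Lemma 3.2 give
$$2\operatorname{fcost}(\mathcal P)\le\mathbf E\sum_{u,v}|A_{uv}-A_{u'v'}|\le(f+3)\operatorname{mcost}(\mathcal P).$$
The two inequalities together prove (a).

(b) The matrix $D^*$ is a block matrix for the decomposition $\mathcal D^*$. Hence $\operatorname{fcost}(\mathcal D^*)\le\mathrm{OPT}$ and $\frac12\|A-H\|\le\eta\,\mathrm{OPT}$. We have $H_{uv}=H_{u'v'}$, and inside a fairlet $H_{uv}=D_{u'v'}=1$. So for every clustering $\mathcal D$, (3) gives
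$$\tfrac12\,\mathbf E\sum_{u,v}|H_{uv}-D_{u'v'}|\le\tfrac12\|H-D\|\le\eta\,\mathrm{OPT}+\operatorname{cost}(\mathcal D). \tag{6}$$
Adding $\frac12\|A-H\|$ proves the bound for Algorithm 1.

The remaining claim follows the argument of [2]. The edge $PQ$ has weight at most $|P||Q|$, so (6) with $\mathcal D=\mathcal D^*$ shows that $G^{\mathcal P}$ has a clustering of cost at most $(1+\eta)\mathrm{OPT}$. When a $\beta$-approximate clustering is expanded, each disagreement $uv$ either is counted in the weight of a disagreement of $G^{\mathcal P}$ or has $A_{uv}\ne H_{uv}$. The total is at most $(\beta(1+\eta)+\eta)\mathrm{OPT}$, and the expansion is feasible by composability. ∎
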